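\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{On Arithmetic Models of Period Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
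\maketitle

\begin{abstract}
Let $T$ be the period image of a variation of Hodge structure on a smooth variety defined over $\Qbar$. Urbanik proved that the normalization of $T$ has a $\Qbar$-model when the variation is pure and its de Rham data are defined over $\Qbar$. We remove the hypothesis on the de Rham data, extend the theorem to admissible mixed variations at neat level, and replace the normalization by the $\Qbar$-variety closest to $T$. Away from Hodge structures with extra automorphisms this variety maps locally injectively to $T$, and under Urbanik's hypothesis it has the same analytic branches as $T$. We then show that under his hypothesis $T$ itself can fail to have a $\Qbar$-model. For variations of geometric origin, we show that descending all the identifications made by period maps is equivalent to the conjecture that Hodge loci are defined over $\Qbar$.
\end{abstract}

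\tableofcontents

\section{Introduction}

Let $S$ be a smooth connected quasi-projective variety over $\Qbar \subset \C$, and let $\V$ be a variation of Hodge structure on $S_{\C}$, for example the cohomology of a smooth projective family. We take its period map $\varphi : S \to \Gamma \backslash D$ to be proper, which loses no generality (see \S\ref{modelsec}). By \cite{BBTa,BBTb}, $\varphi$ is an algebraic surjection $p : S_{\C} \to T$ onto a complex quasi-projective variety, followed by a closed embedding. As $S$ is defined over $\Qbar$, we may ask how much of $T$ is defined over $\Qbar$ as well.

Call a pure variation \emph{$\Qbar$-algebraically-defined} if its Hodge bundle $\mathcal{H}$, filtration $F^{\bullet}$, connection $\nabla$ and polarization have compatible $\Qbar$-models. For such variations, the main theorem of Urbanik \cite{Urb} gives $\Qbar$-models for the normalization $T^{\nu}$ and the map $S \to T^{\nu}$. Models of this kind for geometric period maps also appear in \cite{BST,KT}. Normalizing loses the singularities of the individual branches of $T$, and it loses the way the branches meet. One would like to have the theorem for $T$ itself. We will see that this is false in the generality of \cite{Urb}, but that much of the lost information does descend, and that the theorem on $T^{\nu}$ needs no arithmetic hypothesis on $\V$.

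We fix our conventions. A \emph{variation} is an admissible graded-polarized variation of integral mixed Hodge structure, and it is \emph{pure} if it has a single weight. We write $V$ for its underlying lattice, $G$ for the group preserving the weight filtration and graded polarizations of $V$, and $D$ for the period domain. The group $\Gamma \subset G(\Z)$ has finite index and contains the monodromy. It is \emph{neat} if the eigenvalues of each of its elements generate a torsion-free group, as happens for principal congruence subgroups of level at least three. We denote by $N$ the identity component of the Zariski closure of the monodromy group. We call $N$ \emph{$\Q$-simple} if it has no connected normal $\Q$-subgroups besides $1$ and $N$.

\begin{defn}
We denote by $T^{\circ} \subset T$ the dense Zariski open set of points whose lifts to $D$ have stabilizer in $\Gamma$ of the smallest order occurring on $T$. If $\Gamma$ is torsion-free then $T^{\circ} = T$.
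\end{defn}

\begin{thm}\label{mainthm}
Let $\V$ be any variation on $S_{\C}$, and suppose that $\V$ is pure or that $\Gamma$ is neat. Then $p$ factors as
\[ S_{\C} \xrightarrow{\ q_{\C}\ } T^{\ar}_{\C} \xrightarrow{\ \mu\ } T, \]
where $q : S \to T^{\ar}$ is a surjective map of quasi-projective $\Qbar$-varieties, and:
\begin{itemize}
\item[(i)] The map $\mu$ is finite, birational, and injective on $T^{\ar}(\Qbar)$. In particular $T^{\nu}$ and $S \to T^{\nu}$ have $\Qbar$-models.
\item[(ii)] The map $\mu$ is injective on an analytic neighbourhood of each point above $T^{\circ}$.
\item[(iii)] Suppose $(\mathcal{H}, F^{\bullet}, \nabla)$ has a $\Qbar$-model. Then at each point above $T^{\circ}$, the map $\mu$ sends every analytic branch isomorphically onto a branch of $T$. In particular $\mu$ is an isomorphism near every unibranch point of $T^{\circ}$.
\item[(iv)] Suppose $\V$ is pure and $N$ is $\Q$-simple. Then $\mu$ is bijective outside the union of a finite subset of $T$ and a closed subvariety of codimension at least two which contains no Hodge generic point.
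\item[(v)] If $p$ factors through a dominant map $r : S \to Y$ of $\Qbar$-varieties, then $q$ factors through $r$ over $\Qbar$.
\end{itemize}
\end{thm}

\noindent Part (i) contains the main theorem of \cite{Urb}. By (iii), a unibranch period image of a $\Qbar$-algebraically-defined variation at neat level is itself defined over $\Qbar$, whatever its singularities. By (v), no $\Qbar$-quotient of $S$ is closer to $T$ than $T^{\ar}$. Neatness cannot be dropped for mixed variations, as we show in \S\ref{examplesec}.

The question motivating \cite{Urb} is whether an algebraic fibre of $\V$ can be isomorphic to a transcendental one. The exceptional set obtained there is the preimage of the non-unibranch locus of $T$, with no bound on its codimension beyond one. We obtain:

\begin{cor}\label{maincor}
Let $\V$ be any pure variation on $S_{\C}$, let $\Gamma = G(\Z)$, and suppose $\varphi$ is finite. Let $E$ be the set of $s \in S(\Qbar)$ such that $\V_{s} \simeq \V_{s'}$, as polarized integral Hodge structures, for some $s' \in S(\C) \setminus S(\Qbar)$. Then $E$ lies above the non-unibranch locus of $T$. If $N$ is $\Q$-simple, then all but finitely many points of $E$ lie in a closed subvariety of codimension at least two, and only finitely many points of $E$ are Hodge generic.
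\end{cor}

The next theorem shows that $T^{\ar}$ cannot in general be replaced by $T$.

\begin{thm}\label{counterthm}
There is a $\Qbar$-algebraically-defined pure variation on $S = \mathbb{A}^{1} \setminus \{ x : x^{4} = x \}$ whose period map for $\Gamma = G(\Z)$ is finite, and whose period image is not isomorphic to the base change of any $\Qbar$-variety.
\end{thm}

The example uses constant Hodge structures with transcendental moduli, so it does not conflict with the Hodge conjecture. Call a pure variation on a $\Qbar$-variety \emph{geometric} if $\V_{\Q}$ is a summand of a finite sum of variations $R^{i} f_{*} \Q(j)$, with each $f$ smooth, projective and defined over $\Qbar$. Call a complex point \emph{$\Qbar$-generic} if it lies on no proper closed $\Qbar$-subvariety. We do not prove that $\mu$ is bijective for geometric variations, but we determine exactly what this would require.

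\begin{thm}\label{geomthm}
The following are equivalent, where $\V$ ranges over all geometric variations on all $S$, with period map not necessarily proper.
\begin{itemize}
\item[(a)] The subvariety $\{ (s,s') : \V_{s} \simeq \V_{s'} \} \subset (S \times S)_{\C}$ is always defined over $\Qbar$.
\item[(b)] Every $\Qbar$-generic point of $S$ is Hodge generic.
\end{itemize}
\end{thm}

\noindent Statement (b) is a form of the conjecture that the components of Hodge loci of geometric variations are defined over $\Qbar$; see \cite{Voi,KOU}. Special cases are posed in \cite[Problems 27, 28]{Rep}, which also mentions recently announced results bearing on them. We have not seen those announcements and make no use of them.

\subsection{Local Systems in Families}

Let $R \subset (S \times S)_{\C}$ be the relation $p(s) = p(s')$. On $R$ the two pullbacks of $\V$ are isomorphic, at least after a finite cover. If a piece of $R$ is not defined over $\Qbar$ then it moves in a family, and the isomorphism of local systems moves with it. Our task is to show that the moved isomorphism still preserves Hodge filtrations, and we do so in three situations.

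The first is that of a connected component of $R$ with an algebraic point (Proposition \ref{connprop}). The idea comes from Saito and Schnell \cite{SS}, who treat irreducible components of Hodge loci and remark that connected components appear difficult. We need the connected version for Theorem \ref{mainthm}(ii). The second is that of a piece with large monodromy in a pure variation (Proposition \ref{pureprop}). Here the argument is that of Klingler, Otwinowska and Urbanik \cite{KOU}. The statement about $T^{\nu}$ for pure variations can also be extracted from their main theorem, although we have not seen this recorded. That argument needs semisimple monodromy, and so fails for mixed variations. For these we prove a descent lemma: at neat level, if the local system descends along a smooth surjection, then so does the Hodge filtration (Lemma \ref{descentlem}).

\subsection{Branches and Formal Period Maps}

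The de Rham data are used only for Theorem \ref{mainthm}(iii). A branch of $T$ is determined by the subring of $\Oh_{S,s}$ generated by the coordinates of a local period map, and this subring can be computed from $(\mathcal{H}, F^{\bullet}, \nabla)$. The underlying principle, that formal period maps are algebraic up to translation, is the one behind the jet correspondences of \cite{Urb}.

\section{Preliminaries}

\subsection{Results from Hodge Theory}

For an irreducible variety $Y$ carrying a variation, let $N_{Y}$ be the identity component of the Zariski closure of the monodromy on the smooth locus of $Y$. A dominant map of smooth connected varieties has image of finite index on fundamental groups, so $N_{Y}$ is unchanged by dominant pullback. We use the following results.

\begin{itemize}
\item[(H1)] A proper period map on a variety is an algebraic surjection onto a quasi-projective variety followed by a closed embedding \cite[Thm.~1.1]{BBTa}, \cite[Thm.~1.1]{BBTb}.
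\item[(H2)] On a smooth connected variety, the global flat sections of a variation form a constant subvariation \cite[(7.22)]{Sch}, \cite[(4.19)]{SZ}.
\item[(H3)] For a pure variation on $Y$, the group $N_{Y}$ is semisimple and is normal in the generic Mumford--Tate group of $Y$ \cite{Del,And}.
\end{itemize}

\noindent By (H2), the period map of $Y$ is constant if $N_{Y} = 1$. Applying (H2) to $\Hom(\V_{1}, \V_{2})$ on resolutions of the irreducible components of a variety, we also get:

\begin{lem}\label{fixedlem}
Let $\V_{1}, \V_{2}$ be variations on a connected variety, possibly singular or reducible, and let $g$ be an isomorphism of their weight-filtered local systems. If $g$ identifies the Hodge filtrations at one point, it does so at every point. \qed
\end{lem}

\subsection{Level Structures}\label{levelsec}

A \emph{$\Gamma$-local system} is a local system together with a locally constant $\Gamma$-orbit of identifications of its fibres with $V$. Two points have the same image under $\varphi$ exactly when some isomorphism of the fibres respects both these orbits and the Hodge filtrations.

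Fix a neat normal subgroup $\Gamma_{1} \subset \Gamma$ of finite index, and put $\Delta = \Gamma/\Gamma_{1}$. The choices of a $\Gamma_{1}$-orbit inside the given $\Gamma$-orbit form a $\Delta$-torsor $S_{1} \to S$, possibly disconnected. Like every finite \'etale cover of $S_{\C}$, it is defined over $\Qbar$. It has a proper $\Delta$-equivariant period map $\varphi_{1} : S_{1} \to \Gamma_{1} \backslash D$ with image $T_{1}$, and the local system on $S_{1}$ is pulled back from $T_{1}$. We set
\[ R_{1} = \{ (x,x') \in (S_{1} \times S_{1})_{\C} : \varphi_{1}(x) = \varphi_{1}(x') \} . \]
This is a closed subvariety by (H1). It surjects onto $R$, and it carries a tautological isomorphism $g : \pr_{1}^{*} \V \to \pr_{2}^{*} \V$ of $\Gamma_{1}$-local systems which identifies the Hodge filtrations.

\begin{lem}\label{imagelem}
For $Y \subset S_{\C}$ closed and irreducible, the isomorphism class of $N_{Y}$ depends only on $p(Y)$.
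\end{lem}

\begin{proof}
Let $Y_{1}$ be a component of the preimage of $Y$ in $S_{1}$. Then $N_{Y} \simeq N_{Y_{1}} \simeq N_{\varphi_{1}(Y_{1})}$ by invariance under dominant pullback. The $\Delta$-translates of $\varphi_{1}(Y_{1})$ are the irreducible components of the preimage of $p(Y)$ in $T_{1}$, and they have isomorphic monodromy groups.
\end{proof}

\subsection{Spreading Out}

\begin{defn}
Let $X$ be a $\Qbar$-variety and $C \subset X_{\C}$ a closed subvariety. We write $C^{\ar}$ for the largest closed $\Qbar$-subvariety contained in $C$, and $C^{*}$ for the smallest one containing $C$.
\end{defn}

\noindent Thus $C^{\ar}$ is the Zariski closure of $C \cap X(\Qbar)$, and it is also the intersection of the conjugates $\sigma(C)$ for $\sigma \in \Aut(\C/\Qbar)$. The first description shows that $R^{\ar}$ is the image of $R_{1}^{\ar}$.

Any finite collection of complex varieties and maps is defined over a finitely generated extension of $\Qbar$. It is therefore the fibre, at a $\Qbar$-generic point $b_{0} \in B(\C)$, of a family defined over $\Qbar$ with smooth connected base $B$. We call such a family a \emph{spread}. Every dense open $\Qbar$-subvariety of $B$ contains $b_{0}$, so we may shrink $B$ freely.

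A map $\mathcal{Z} \to B$ of $\Qbar$-varieties is a topologically locally trivial fibration over a dense Zariski open subset \cite[Cor.~5.1]{Ver}. This subset can be taken to be defined over $\Qbar$, because the Whitney stratifications involved can be (see \cite{Tei} and \cite[\S 3.3]{KOU}). We always assume that our spreads are locally trivial in this sense. For a small ball $U \subset B(\C)$ around $b_{0}$, the inclusion $\mathcal{Z}_{b_{0}} \subset \mathcal{Z}_{U}$ is then a homotopy equivalence, so local systems and their isomorphisms extend from $\mathcal{Z}_{b_{0}}$ to $\mathcal{Z}_{U}$.

\begin{lem}\label{spreadlem}
Let $\mathcal{Z} \subset X \times B$ be a locally closed $\Qbar$-subvariety and let $C \subset X_{\C}$ be closed. If $\mathcal{Z}_{b} \subset C$ for all $b$ in a neighbourhood of $b_{0}$, then $\mathcal{Z}_{b_{0}} \subset C^{\ar}$.
\end{lem}

\begin{proof}
An irreducible component of $\mathcal{Z}_{\C}$ which meets $\mathcal{Z}_{b_{0}}$ has a non-empty analytic open subset inside $C \times B$, so it lies in $C \times B$. It is defined over $\Qbar$, so the closure of its projection to $X$ lies in $C^{\ar}$.
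\end{proof}

\section{Descent of Hodge Filtrations}

\begin{lem}\label{descentlem}
Let $\Gamma$ be neat, let $f : Y \to W$ be a smooth surjection of smooth connected complex varieties, and let $L$ be a $\Gamma$-local system on $W$. Suppose $f^{*} L$ underlies a variation $\V$. If $f(y) = f(y') = w$, then $\V_{y}$ and $\V_{y'}$ define the same Hodge filtration on $L_{w} \otimes \C$.
\end{lem}

\begin{proof}
We use rational coefficients. An element of a neat group generates a group with connected Zariski closure. Hence every subgroup of $\Gamma$ has connected Zariski closure, and this closure does not change on passing to a subgroup of finite index.

Suppose first that $f$ is finite \'etale of degree $d$. Write $f_{*} \Q = \Q \oplus M$. The local system $M$ is self-dual with finite monodromy, and it has no invariants because $Y$ is connected. The variation $f_{*} \V$ has underlying local system $L \oplus (L \otimes M)$. Let $\pi = \pi_{1}(W,w)$, and let $\pi' \subset \pi$ be the kernel of the action on $M_{w}$. The first paragraph gives $\End(L_{w})^{\pi'} = \End(L_{w})^{\pi}$, so
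\[ \Hom(L, L \otimes M) = \big( \End(L_{w})^{\pi'} \otimes M_{w} \big)^{\pi} = \End(L_{w})^{\pi} \otimes M_{w}^{\pi} = 0 . \]
In the same way $\Hom(L \otimes M, L) = 0$. The projector $e$ onto $L$ is therefore a \emph{central} idempotent in the algebra $A$ of endomorphisms of the local system $f_{*} \V$.

Deligne's bigrading of the mixed Hodge structure $(f_{*} \V)_{w}$ defines an action of the torus $(\C^{\times})^{2}$. By (H2), $A$ is a mixed Hodge substructure of $\End((f_{*} \V)_{w})$, so conjugation by the torus preserves the algebra $A_{\C}$. A finite-dimensional algebra has finitely many central idempotents and the torus is connected, so the torus fixes $e$. Hence $e$ preserves the Hodge filtration of
\[ (f_{*} \V)_{w} = \bigoplus_{f(y) = w} \V_{y} . \]
But $e$ is the averaging operator, and its component $\V_{y} \to \V_{y'}$ is $1/d$ times the identity of $L_{w}$. This proves the finite \'etale case.

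In general, choose a dense open $W_{0} \subset W$ over which $f$ is a topological fibre bundle and admits a connected multisection $Y' \to W_{0}$ which is finite \'etale. Since $f^{-1}(W_{0})$ is connected, $\pi_{1}(W_{0})$ permutes the components of a fibre transitively, so $Y'$ meets all of them. On each such component the local system is constant, and hence so is the Hodge filtration by (H2). The case already treated, applied to $Y'$, now gives the result for $w \in W_{0}$. Finally the conclusion is a closed condition on $(y,y') \in Y \times_{W} Y$, and the part of $Y \times_{W} Y$ above $W_{0}$ is dense because $f$ is smooth.
\end{proof}

\section{Properties of the Period Relation}

\subsection{Connected Components}

\begin{prop}\label{connprop}
The subvariety $R_{1}^{\ar}$ is a union of connected components of $R_{1}$.
\end{prop}

\begin{proof}
Every irreducible component of $R_{1}^{\ar}$ has a $\Qbar$-point. It therefore suffices to show that a connected component $Z$ of $R_{1}$ containing a $\Qbar$-point $z$ lies in $R_{1}^{\ar}$.

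Choose a spread $\mathcal{Z} \subset S_{1} \times S_{1} \times B$ of $Z$ by closed subvarieties. The set of $b$ with $z \in \mathcal{Z}_{b}$ is closed, is defined over $\Qbar$, and contains $b_{0}$, so it is all of $B$. For a small ball $U$ around $b_{0}$, the tautological isomorphism $g$ extends to an isomorphism of $\Gamma_{1}$-local systems $\pr_{1}^{*} \V \to \pr_{2}^{*} \V$ on $\mathcal{Z}_{U}$. Along $\{ z \} \times U$ both variations are constant, and so is $g$. Thus $g$ identifies the Hodge filtrations at the point $z$ of $\mathcal{Z}_{b}$ for every $b \in U$. The fibre $\mathcal{Z}_{b}$ is homeomorphic to $Z$, hence connected, and Lemma \ref{fixedlem} gives $\mathcal{Z}_{b} \subset R_{1}$. We conclude by Lemma \ref{spreadlem}.
\end{proof}

\begin{cor}\label{opencor}
\begin{itemize}
\item[(i)] If $F$ is a connected component of a fibre of $p$, then $F \times F \subset R^{\ar}$.
\item[(ii)] If $(s,s') \in R^{\ar}$ and $p(s) \in T^{\circ}$, then $R$ and $R^{\ar}$ agree in an analytic neighbourhood of $(s,s')$.
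\end{itemize}
\end{cor}

\begin{proof}
For (i), let $F_{1}$ be a connected component of the preimage of $F$ in $S_{1}$. It surjects onto $F$, and $\varphi_{1}(F_{1})$ is finite and connected, hence a point. So $F_{1} \times F_{1}$ is a connected subset of $R_{1}$ meeting the diagonal, and it lies in $R_{1}^{\ar}$ by Proposition \ref{connprop}.

For (ii), lift $(s,s')$ to $(x,x') \in R_{1}^{\ar}$. A point of $R$ near $(s,s')$ lifts to a pair $(y,y')$ near $(x,x')$ with $\varphi_{1}(y') = \delta \varphi_{1}(y)$ for some $\delta \in \Delta$. If the pair is near enough, then $\delta$ fixes $\varphi_{1}(x) = \varphi_{1}(x')$, and the stabilizer of $\varphi_{1}(y)$ in $\Delta$ is contained in that of $\varphi_{1}(x)$. These stabilizers are isomorphic to the stabilizers in $\Gamma$ of lifts to $D$, so they are equal because $p(s) \in T^{\circ}$. Hence $\delta$ fixes $\varphi_{1}(y)$ and $(y,y') \in R_{1}$. The result follows since $R_{1}^{\ar}$ is open in $R_{1}$.
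\end{proof}

\subsection{The Neat Case}

\begin{prop}\label{neatprop}
Suppose $\Gamma$ is neat, and let $W \subset T$ be a smooth dense open subvariety over which $p$ is smooth. Then every point of $R$ above $W$ lies in $R^{\ar}$.
\end{prop}

\begin{proof}
Spread out $T$, $W$ and $p$ to an open inclusion $\mathcal{W} \subset \mathcal{T}$ and a map $P : S \times B \to \mathcal{T}$ over $B$. After shrinking $B$, the map $\mathcal{W} \to B$ is smooth with connected fibres, and $P$ is smooth and surjective over $\mathcal{W}$.

As $\Gamma$ acts freely on $D$, the $\Gamma$-local system $\V$ is the pullback of a $\Gamma$-local system $L$ on $T$. Extend $L$ to $\mathcal{T}_{U}$ for a small ball $U$ around $b_{0}$. The $\Gamma$-local systems $P^{*} L$ and $\pr_{S}^{*} \V$ on $S \times U$ agree on $S \times \{ b_{0} \}$, so they are isomorphic. Thus for every $b \in U$ the pullback $P_{b}^{*} L$ underlies the given variation $\V$. By Lemma \ref{descentlem}, $\varphi$ is constant on the fibres of $P_{b}$ above $\mathcal{W}_{b}$. We may therefore apply Lemma \ref{spreadlem} with $C = R$ and
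\[ \mathcal{Z} = \{ (s,s',b) : P(s,b) = P(s',b) \in \mathcal{W} \} . \qedhere \]
\end{proof}

\subsection{The Pure Case}

\begin{prop}\label{pureprop}
Suppose $\V$ is pure. Let $Z \subset R$ be closed and irreducible, and put $Y_{i} = \pr_{i}(Z)$ for $i = 1,2$. Then $N_{Y_{i}}$ is a normal subgroup of $N_{Y_{i}^{*}}$. If $N_{Y_{i}} = N_{Y_{i}^{*}}$ for both $i$, then $Z \subset R^{\ar}$.
\end{prop}

\begin{proof}
We follow \cite[\S 3.3]{KOU}. Choose a smooth connected locally closed $Z_{1} \subset R_{1}$ dominating $Z$, and a smooth connected spread $\mathcal{Z} \subset S_{1} \times S_{1} \times B$ of it. No proper closed $\Qbar$-subvariety of $\mathcal{Z}$ contains $Z_{1}$, so the $i$th projection $\mathcal{Z} \to S$ has dense image in $Y_{i}^{*}$.

Fix a base point in $Z_{1}$. Let $H_{0} \subset H$ be the connected algebraic monodromy groups of $\pr_{1}^{*} \V \oplus \pr_{2}^{*} \V$ on $Z_{1}$ and on $\mathcal{Z}$. The homotopy sequence of the fibration $\mathcal{Z} \to B$ shows that $H_{0}$ is normal in $H$. The $i$th projections of these groups are $N_{Y_{i}}$ and $N_{Y_{i}^{*}}$, which proves the first claim.

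Use $g$ to identify the two summands at the base point. As $g$ is flat on $Z_{1}$, the group $H_{0}$ is the diagonal in $M \times M$, where $M = N_{Y_{1}} = N_{Y_{2}}$. Under the hypothesis of the second claim we also have $H \subset M \times M$. If $(a,a') \in H$, then $(a,a')$ normalizes the diagonal, so $a^{-1} a'$ is central in $M$. The centre of $M$ is finite by (H3) and $H$ is connected, so $a = a'$. Thus $H$ fixes $g$, and $g$ extends to an isomorphism of $\Gamma_{1}$-local systems on a connected finite \'etale cover of $\mathcal{Z}$. Lemma \ref{fixedlem} gives $\mathcal{Z} \subset R_{1} \times B$, and hence $Z_{1} \subset R_{1}^{\ar}$.
\end{proof}

\section{Main Results}

\subsection{Construction of the Model}\label{modelsec}

For $\sigma \in \Aut(\C/\Qbar)$, let $p^{\sigma} : S_{\C} \to T^{\sigma}$ be the conjugate of $p$. Its fibres define the relation $\sigma(R)$. For a finite set $\Sigma \subset \Aut(\C/\Qbar)$ containing the identity, let $T_{\Sigma}$ be the reduced image of the proper map
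\[ (p^{\sigma})_{\sigma \in \Sigma} : S_{\C} \to \prod_{\sigma \in \Sigma} T^{\sigma} . \]

\begin{prop}\label{modelprop}
For $\Sigma$ large enough, $S_{\C} \to T_{\Sigma}$ is independent of $\Sigma$ and is the base change of a map $q : S \to T^{\ar}$ of $\Qbar$-varieties. The fibres of $q_{\C}$ define the relation $R^{\ar}$, the projection $\mu : T^{\ar}_{\C} \to T$ is finite, and Theorem \ref{mainthm}(v) holds.
\end{prop}

\begin{proof}
By Corollary \ref{opencor}(i), each $p^{\sigma}$ is constant on the connected components of the fibres of $p$. So the proper map $T_{\Sigma} \to T$ has finite fibres, and is finite. The $T_{\Sigma}$ thus correspond to a directed family of $\mathcal{O}_{T}$-subalgebras of the coherent sheaf $p_{*} \mathcal{O}_{S_{\C}}$. This family has a largest member. Write $q' : S_{\C} \to T'$ for the corresponding map. Every $p^{\sigma}$ factors through $q'$, so the fibres of $q'$ define the relation $\bigcap_{\sigma} \sigma(R) = R^{\ar}$.

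Each conjugate $q'^{\tau}$ is a product of maps $p^{\sigma}$, so it factors through $q'$. Applying this to $\tau^{-1}$ and conjugating, we see that $q'$ also factors through $q'^{\tau}$. As both maps are surjections of varieties, there is a unique isomorphism $T'^{\tau} \to T'$ compatible with them, and uniqueness gives the cocycle condition.

We now use Weil's descent theorem in the form of \cite[Thm.~1.1]{Mil}: such a descent system on a quasi-projective complex variety is effective if its restriction to $\Aut(\C/K)$ is effective for some finitely generated extension $K$ of $\Qbar$. By uniqueness, any finitely generated field of definition of $T'$ and $q'$ has this property. We obtain a model $T^{\ar}$. The map $q'$ commutes with $\Aut(\C/\Qbar)$, so it descends to a map $q$.

If $p = h \circ r_{\C}$ with $r$ as in (v), then $p^{\sigma} = h^{\sigma} \circ r_{\C}$ for all $\sigma$, so $q_{\C}$ factors through $r_{\C}$. The factorization is unique because $r$ is dominant, and is therefore defined over $\Qbar$.
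\end{proof}

\begin{rem}
Suppose $\varphi$ is not proper, and let $T$ be the closure of its image. A connected Galois \'etale cover of $S$ with neat monodromy has a smooth partial compactification on which the period map is proper, by \cite[\S 9]{Gri} and \cite[\S 2.2]{BBTb}. It is obtained from any normal crossings compactification by monomial modifications and the removal of boundary components, so it can be defined over $\Qbar$. Theorem \ref{mainthm} applies to it. The resulting map $q$ is a product of conjugates of $p$, so its restriction to the cover is invariant under deck transformations and descends to $S$.
\end{rem}

\subsection{Comparison with the Period Image}

\begin{proof}[Proof of Theorem \ref{mainthm}]
It remains to prove (i)--(iv). By Proposition \ref{modelprop}, a point $t \in T$ has a single preimage under $\mu$ exactly when every point of $R$ above $t$ lies in $R^{\ar}$.

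\medskip
(i) The map $q$ is surjective on $\Qbar$-points, and the $\Qbar$-points of $R$ lie in $R^{\ar}$. So $\mu$ is injective on $T^{\ar}(\Qbar)$. If $\Gamma$ is neat, $\mu$ is generically injective by Proposition \ref{neatprop}. If $\V$ is pure, let $W \subset T$ be a dense open set over which $p$ is flat. The projections $R \to S_{\C}$ are flat above $W$, so each component $Z$ of $R$ meeting the locus above $W$ has $Y_{1} = Y_{2} = S_{\C}$. It lies in $R^{\ar}$ by Proposition \ref{pureprop}. In both cases $\mu$ is finite and birational, so the normalization of $T^{\ar}$ is a model of $T^{\nu}$, and $q$ lifts to it over $\Qbar$.

\medskip
(ii) Let $y$ lie above $T^{\circ}$. Suppose there are points $y_{n} \neq y'_{n}$ converging to $y$ with $\mu(y_{n}) = \mu(y'_{n})$. Lift them to pairs $(s_{n}, s'_{n}) \in R \setminus R^{\ar}$. As $q$ is proper, a subsequence converges to a pair $(s,s')$ with $q(s) = q(s') = y$. This contradicts Corollary \ref{opencor}(ii).

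\medskip
(iii) For $s \in S(\C)$, choose a basis of horizontal sections of $\mathcal{H} \otimes \Oh_{S,s}$. In this basis $F^{\bullet}$ defines a map from $\operatorname{Spec} \Oh_{S,s}$ to a flag variety. Let $A_{s} \subset \Oh_{S,s}$ be the image of the completed local ring of the flag variety. A change of basis composes the map with an automorphism of the flag variety, so $A_{s}$ depends only on $(\mathcal{H}, F^{\bullet}, \nabla)$. As these data are defined over $\Qbar$, the semilinear isomorphism $\Oh_{S,s} \to \Oh_{S,\sigma s}$ induced by $\sigma \in \Aut(\C/\Qbar)$ satisfies
\[ \sigma(A_{s}) = A_{\sigma s} . \]

Let $C_{s} \subset C'_{s} \subset \Oh_{S,s}$ be the images of the completed local rings of $T$ and of $T^{\ar}_{\C}$. Let $\psi$ be a local lift of $\varphi$ at $s$, and let $\Gamma_{s}$ be the finite stabilizer of $\psi(s)$. The domain $D$ is a locally closed submanifold of the flag variety. So $A_{s}$ is the image under $\psi^{*}$ of $\Oh_{D,\psi(s)}$, while $C_{s}$ is the image of its ring of $\Gamma_{s}$-invariants. Thus $C_{s} \subset A_{s}$ for every $s$. It follows that the image of the completed local ring of $T^{\sigma}$ at $p^{\sigma}(s)$ is
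\[ \sigma(C_{\sigma^{-1} s}) \subset \sigma(A_{\sigma^{-1} s}) = A_{s} . \]
Since $A_{s}$ is a complete local ring and $T^{\ar}_{\C}$ is a closed subvariety of a product of varieties $T^{\sigma}$, we get $C'_{s} \subset A_{s}$.

Now let $p(s) \in T^{\circ}$. The stabilizers of points near $\psi(s)$ lie in $\Gamma_{s}$, and by minimality those of points in the image of $\psi$ equal $\Gamma_{s}$. Hence a function and its $\Gamma_{s}$-average have the same pullback under $\psi$. This gives $C_{s} = A_{s}$, and therefore $C_{s} = C'_{s}$.

The branches of both $T$ and $T^{\ar}_{\C}$ correspond to points $y \in T^{\nu}$. The completed local ring of a branch is the image in $\Oh_{T^{\nu},y}$ of the completed local ring of the variety. Choose $s \in S(\C)$ above $y$. To deduce from $C_{s} = C'_{s}$ that the two images agree, we need $\Oh_{T^{\nu},y} \to \Oh_{S,s}$ to be injective. The source is a domain of dimension $d = \dim T$. If the kernel were non-zero, the image would be finite over a power series ring in fewer than $d$ variables. The differentials of its elements would then span a space of dimension less than $d$ over the fraction field of $\Oh_{S,s}$. This contradicts the generic smoothness of $S_{\C} \to T^{\nu}$.

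Finally, above a unibranch point of $T^{\circ}$ the variety $T^{\ar}_{\C}$ has one point and one branch. So the finite map $\mu$ induces an isomorphism of completed local rings there, and is an isomorphism nearby.

\medskip
(iv) Let $Z$ be one of the finitely many irreducible components of $R$ not contained in $R^{\ar}$, and let $W = p(Y_{1}) = p(Y_{2})$ be its image in $T$. The map $\mu$ is bijective outside the union of these $W$. Suppose $\dim W > 0$. By (H2) and Proposition \ref{pureprop}, for some $i$ the group $N_{Y_{i}}$ is a non-trivial proper normal subgroup of $N_{Y_{i}^{*}}$. In particular $N_{Y_{i}^{*}}$ is not $\Q$-simple, and so is not isomorphic to $N$. Lemma \ref{imagelem} now gives strict inclusions of irreducible varieties
\[ W \subsetneq p(Y_{i}^{*}) \subsetneq T , \]
so $W$ has codimension at least two. If $W$ contained a Hodge generic point, then $Y_{i}$ and $S$ would have the same generic Mumford--Tate group. By (H3), $N_{Y_{i}}$ would be a non-trivial proper normal subgroup of $N$, which is impossible.
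\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Let $s \in S(\Qbar)$. If $p(s)$ has a single preimage under $\mu$, then $p^{-1}(p(s)) = q^{-1}(q(s))$ is a finite $\Qbar$-variety, so $s \notin E$. Now apply parts (i) and (iv) of Theorem \ref{mainthm}.
\end{proof}

\subsection{A Period Image with No Model}\label{examplesec}

For $\lambda \neq 0,1$, let $\E_{\lambda}$ be the polarized Hodge structure on the first cohomology of the elliptic curve $y^{2} = z(z-1)(z-\lambda)$.

\begin{proof}[Proof of Theorem \ref{counterthm}]
Fix a primitive cube root of unity $\zeta$ and a transcendental number $t$. For $i \in \Z/3$ put $H_{i} = \E_{\zeta^{i} t}$, and define a variation on $S = \mathbb{A}^{1} \setminus \{ 0, 1, \zeta, \zeta^{2} \}$ by
\[ \V_{x} = \bigoplus_{i \in \Z/3} \E_{\zeta^{i} x} \otimes H_{i} . \]
The constant factor $H_{i}$ has trivial connection, and it has a complex basis adapted to $F^{\bullet}$ on which the polarization takes any prescribed non-zero value. Tensoring such bases with algebraic de Rham cohomology shows that $\V$ is $\Qbar$-algebraically-defined. The local monodromy at each of the five punctures of $S \subset \mathbb{P}^{1}$ has infinite order, so $\varphi$ is proper \cite[\S 9]{Gri}, and hence finite. Exchanging tensor factors gives an isomorphism of polarized integral Hodge structures
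\begin{equation}\label{swap}
\V_{\zeta t} = \bigoplus_{i} H_{i+1} \otimes H_{i} \;\simeq\; \bigoplus_{i} H_{i} \otimes H_{i+1} = \V_{\zeta^{2} t} .
\end{equation}

The rational Hodge structures $H_{i} \otimes \Q$ are pairwise non-isomorphic. To see this, let $J(\lambda)$ be the $j$-invariant of our elliptic curve. As $t$ is transcendental, an isogeny between the curves with parameters $\zeta^{i} t$ and $\zeta^{j} t$ would make $J(\zeta^{i} \lambda)$ and $J(\zeta^{j} \lambda)$ satisfy a modular equation identically in $\lambda$. The first function would then be integral over $\Z[J(\zeta^{j} \lambda)]$. But for $i \neq j$, only the first has a pole at $\lambda = \zeta^{-i}$.

The finite map $S_{\C} \to T^{\nu}$ extends to a map $\overline{p}$ from $\mathbb{P}^{1}$ to the smooth compactification of $T^{\nu}$, and the preimage of the boundary consists of the five punctures. We claim that $\overline{p}$ separates $1$, $\zeta$ and $\zeta^{2}$. Suppose that $\overline{p}(\zeta^{-i}) = \overline{p}(\zeta^{-j})$. There are then non-constant maps $a, a'$ from a disk to $\mathbb{P}^{1}$, centred at $\zeta^{-i}$ and $\zeta^{-j}$, with $\overline{p} \circ a = \overline{p} \circ a'$. Lift the resulting period maps of the punctured disk to maps $\psi, \psi'$ from the upper half-plane to $D$. Since $\Gamma$ is countable, some $\gamma \in \Gamma$ satisfies $\psi' = \gamma \psi$ identically. The set of such $\gamma$ is finite and is permuted by monodromy. So $a^{*} \V$ and $a'^{*} \V$ become isomorphic on a finite cover of the punctured disk. The weight one parts of their limit mixed Hodge structures are $H_{i} \otimes \Q$ and $H_{j} \otimes \Q$. Hence $i = j$, as claimed.

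Suppose now that $T$ has a $\Qbar$-model, with no assumption on $p$. Then $T^{\nu}$ inherits a model, which is a rational curve whose boundary points are algebraic. Choose a $\Qbar$-coordinate $u$ on it with values $0, \infty, 1$ at $\overline{p}(1), \overline{p}(\zeta), \overline{p}(\zeta^{2})$. The rational function $u \circ \overline{p}$ has all its zeros and poles among the five punctures, and has value $1$ at $\zeta^{2}$. It therefore lies in $\Qbar(x)$, so $p$ is defined over $\Qbar$. The set $\{ x : p(x) = p(\zeta x) \}$ is then a closed $\Qbar$-subvariety of $S$. By \eqref{swap} it contains the transcendental point $\zeta t$, so it is all of $S$. This forces $\overline{p}(1) = \overline{p}(\zeta)$, contradicting the claim.
\end{proof}

\begin{rem}
For mixed variations and $\Gamma = G(\Z)$, even the map $S \to T^{\nu}$ need not descend. On $S = \mathbb{G}_{m}$, let $\V_{x}$ be the extension of $\Z(0)$ by $\Z(1)$ with class $tx \in \C^{\times}$, where $t$ is transcendental. Its filtered connection does not depend on $t$, and so is defined over $\Qbar$. Here $T = T^{\nu}$ is the quotient of $\C^{\times}$ by inversion, and $R$ has the component $x x' = t^{-2}$.
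\end{rem}

\subsection{The Geometric Case}

Geometric variations are stable under sums, summands, duals, tensor products, changes of lattice, and pullback by maps defined over $\Qbar$. In this section $\Gamma = G(\Z)$, so that $R$ is the subvariety in Theorem \ref{geomthm}(a).

\begin{proof}[Proof of Theorem \ref{geomthm}]
Assume (b). Let $z \in R$, and let $Z$ be the smooth locus of $\{ z \}^{*}$. Then $z$ is a Hodge generic point of $Z$ for $\pr_{1}^{*} \V \oplus \pr_{2}^{*} \V$. The isomorphism at $z$ therefore remains an isomorphism of Hodge structures under parallel transport in $Z$. So $\{ z \}^{*} \subset R$, and $R = R^{\ar}$.

Assume (a), and suppose that $s$ is $\Qbar$-generic but not Hodge generic for some geometric variation. Take a weight zero tensor construction with an exceptional Hodge class at $s$, and pass to the orthogonal complement of its generic Hodge classes. We obtain a geometric variation $\mathbb{W}$, with polarization $Q$, which has an integral Hodge class $v \neq 0$ at $s$ and has no non-zero Hodge class at a very general point.

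Put $m = Q(v,v) > 0$, and form the orthogonal sum $\mathbb{U} = \Z e \oplus \mathbb{W}$, where $e$ is a constant Hodge class with $Q(e,e) = m$. Consider the finite index sublattices
\[ \Lambda = \Z e \oplus 2 \Z v \oplus v^{\perp}, \qquad \Lambda' = 2 \Z e \oplus \Z v \oplus v^{\perp} \]
of $\mathbb{U}_{s}$, with $v^{\perp}$ taken in $\mathbb{W}_{s}$. After replacing $S$ by a connected finite \'etale cover and lifting $s$, both extend to geometric variations. Exchanging $e$ and $v$ gives an isomorphism $\Lambda_{s} \simeq \Lambda'_{s}$ of polarized integral Hodge structures. Define a geometric variation on $S \times (\mathbb{A}^{1} \setminus \{0,1\})^{2}$ by
\[ \V'_{(x,a,b)} = (\Lambda_{x} \otimes \E_{a}) \oplus (\Lambda'_{x} \otimes \E_{b}) . \]
Then $\V'_{(s,a,b)} \simeq \V'_{(s,b,a)}$ for all $a,b$. Since $s$ is $\Qbar$-generic, (a) implies that $\V'_{(x,a,b)} \simeq \V'_{(x,b,a)}$ for all $x,a,b$.

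Choose $x$ so that $\mathbb{W}_{x}$ has no non-zero Hodge class. Next choose $a$ so that the traceless part of $\End(\E_{a,\Q})$ is a simple Hodge structure which does not occur in $\mathbb{U}_{x,\Q}$. Finally choose $b$ so that $\E_{b,\Q}$ does not occur in $\mathbb{U}_{x,\Q} \otimes \E_{a}$. The last two choices exclude only countably many values. Every rational Hodge morphism from $\E_{a}$ to $(\mathb{U}_{x} \otimes \E_{a}) \oplus (\mathbb{U}_{x} \otimes \E_{b})$ is now a multiple of $w \mapsto e \otimes w$. So the integral Hodge morphisms $\E_{a} \to \V'_{(x,a,b)}$ are generated by one which multiplies the polarization by $m$. Those to $\V'_{(x,b,a)}$ are generated by $w \mapsto 2e \otimes w$, which multiplies it by $4m$. The two fibres are therefore not isomorphic, a contradiction.
\end{proof}

\end{document}
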